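\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title{Restrictions of Besov functions via lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Brasseur: when $p<q$, some function $f\in B_{p,q}^s(\R^N)$ has almost all of its restrictions $f(\cdot,y)$ outside $B_{p,\infty}^s(\R^d)$. Our example is a lacunary series whose terms are its own Littlewood--Paley blocks, and the same is true of its restrictions. All the quasi-norms involved can therefore be computed exactly. The example is continuous, it does not depend on $p$ or $q$, and the conclusion holds for every $y$.
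\end{abstract}

\subjclass[2020]{46E35, 42B35}
\keywords{Besov spaces, restriction property, lacunary series.}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the following question. If $1\leq d<N$ and $f\in B_{p,q}^s(\R^N)$,
\begin{center}
\emph{must the partial maps} $f(\cdot,y)$, $y\in\R^{N-d}$, \emph{be as smooth as} $f$\emph{?}
\end{center}
It is usually asked for $s>\sigma_p:=N(1/p-1)_+$, a range in which the elements of $B_{p,q}^s(\R^N)$ are locally integrable functions. The answer depends on how $q$ compares with $p$. On the positive side, one has the following \cite[Proposition 5.1]{Brasseur}.

\begin{fact}
If $0<q\leq p\leq\infty$ and $s>\sigma_p$, then almost all the partial maps of a function of $B_{p,q}^s(\R^N)$ lie in $B_{p,q}^s(\R^d)$.
\end{fact}

For all other values of $q$ the answer is negative, as Brasseur showed in \cite[Theorem 1.3]{Brasseur}.

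\begin{theo}[Brasseur]\label{TH:B}
Assume that $1\leq d<N$, $0<p<q\leq\infty$ and $s>\sigma_p$. Then some $f\in B_{p,q}^s(\R^N)$ satisfies
$$ f(\cdot,y)\notin B_{p,\infty}^s(\R^d)\qquad\text{for a.e. }y\in\R^{N-d}. $$
\end{theo}

Independently, Mironescu, Russ and Sire \cite{MRS} used wavelets to obtain a version of this result for $N=2$, $p\geq1$ and a.e. $y\in(0,1)$. The proof in \cite{Brasseur} builds a sequence of coefficients by a rearrangement procedure and turns it into a function by the subatomic decomposition theorem. The partial maps are estimated with a lower bound for finite differences taken from an earlier paper. This settles the case $d=N-1$, $y\in[1,2]$, and two further arguments extend it to all of $\R$ and to every $d$. The recent note \cite{Brasseur2}, which determines the exact loss of smoothness, follows the same scheme.

We prove the following statement, which contains Theorem \ref{TH:B} (take $r=p$), by a direct computation.

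\begin{theo}\label{TH:MAIN}
Let $1\leq d<N$ and $s>0$. There is a bounded continuous function $f$ on $\R^N$ such that
\begin{enumerate}
\item[(i)] $f\in B_{p,q}^s(\R^N)$ whenever $0<p<q\leq\infty$;
\item[(ii)] $f(\cdot,y)\notin B_{r,\infty}^s(\R^d)$ for every $y\in\R^{N-d}$ and every $0<r\leq\infty$.
\end{enumerate}
\end{theo}

The idea is to give each dyadic cube in the variable $y$ its own frequency $2^j$ in the variable $x$. We take
\begin{equation}\label{EQ:f}
f(x,y)=\phi(x)\sum_{j\geq1}2^{-js}e^{i2^jx_1}g_j(y),
\end{equation}
where $g_j$ is a band-limited bump attached to the $j$-th cube. Up to constant factors, the quasi-norm of $f$ is then \emph{equal} to $(\sum_j\|g_j\|_p^q)^{1/q}$, and that of $f(\cdot,y)$ to $\sup_j|g_j(y)|$. A geometric series shows that the first quantity can be finite while the second is infinite everywhere.

\begin{remark}
Both ingredients have a history. Lacunary sums of modulated band-limited functions are standard test functions for Besov spaces, see \cite[Section 2.3.9]{Triebel} and \cite[Section 3.3]{CL}. The sequence $(g_j)$ is a smooth version of the ``typewriter'' sequence of measure theory. The principle of concentrating the $j$-th scale on a small set of values of $y$, and of letting these sets pass over each point infinitely often, is already behind the examples of \cite{Brasseur,MRS}. Our contribution is to combine the two in the form \eqref{EQ:f}. This removes the decomposition theorem, the rearrangement, the lower bound for differences and both extension arguments.
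\end{remark}

Section \ref{SE:def} recalls the definition of the spaces. Section \ref{SE:prelim} contains two short lemmas, from which Theorem \ref{TH:MAIN} is deduced in Section \ref{SE:proof}. Section \ref{SE:diff} is optional. It shows that a variant of \eqref{EQ:f} yields Theorem \ref{TH:B} straight from the definition by finite differences, without quoting any result on Besov spaces.

\section{Notations and definitions}\label{SE:def}

We put $n:=N-d$ and write the points of $\R^N$ as $(x,y)\in\R^d\times\R^n$. The letter $D$ stands for an arbitrary dimension, $e_1$ for the first vector of the canonical basis, and $\|\cdot\|_p$ for the $L^p$ quasi-norm on the whole space. The \emph{spectrum} of a Schwartz function $u\in\mathcal S(\R^D)$ is the support of $\widehat u(\xi)=\int e^{-iz\cdot\xi}u(z)\,\mathrm{d}z$.

Fix $\theta\in C^\infty(\R)$ with $\theta=1$ on $(-\infty,5/4]$ and $\theta=0$ on $[3/2,\infty)$. For $l\geq0$, let $S_l$ be the Fourier multiplier with symbol $\theta(2^{-l}|\xi|)$. The Littlewood--Paley operators are $P_0:=S_0$ and $P_l:=S_l-S_{l-1}$ for $l\geq1$.

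\begin{de}\label{DE:B}
For $s>0$ and $0<p,q\leq\infty$, the \emph{Besov space} $B_{p,q}^s(\R^D)$ is the set of tempered distributions $u$ for which
$$ \|u\|_{B_{p,q}^s(\R^D)}:=\big\|\big(2^{ls}\|P_lu\|_p\big)_{l\geq0}\big\|_{\ell^q}<\infty. $$
\end{de}

This is the usual definition, and the space does not depend on $\theta$ \cite[Sections 2.3.1--2.3.2]{Triebel}.

\begin{remark}\label{RE:diff}
In \cite{Brasseur} the same spaces are introduced through the differences $\Delta_h^Mu(z)=\sum_{l=0}^M(-1)^{M-l}\binom Ml u(z+lh)$. The two descriptions classically agree, see \cite[Section 2.5.12]{Triebel} and \cite[Section 1.11.9]{Triebel3}. Precisely, if $M$ is an integer and $D(1/p-1)_+<s<M$, then a bounded measurable function $u$ is in $B_{p,q}^s(\R^D)$ if and only if $u\in L^p(\R^D)$ and
\begin{equation}\label{EQ:diff}
[u]_{B_{p,q}^s(\R^D)}:=\bigg(\int_{|h|\leq1}\big(|h|^{-s}\|\Delta_h^Mu\|_p\big)^q\frac{\mathrm{d}h}{|h|^D}\bigg)^{1/q}<\infty,
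\end{equation}
with a supremum over $0<|h|\leq1$ when $q=\infty$. For $s>\sigma_p$ this applies to both $D=N$ and $D=d$.
\end{remark}

\section{Preliminaries}\label{SE:prelim}

\subsection{Lacunary series}

\begin{lemma}\label{LE:lac}
For $j\geq1$, let $u_j\in\mathcal S(\R^D)$ have its spectrum in the annulus
$$ A_j:=\big\{\xi:\tfrac34\,2^j\leq|\xi|\leq\tfrac54\,2^j\big\}, $$
and assume that $\sum_j\|u_j\|_\infty<\infty$. Then, for all $s>0$ and $0<p,q\leq\infty$,
$$ \Big\|\sum_{j\geq1}u_j\Big\|_{B_{p,q}^s(\R^D)}=\big\|\big(2^{js}\|u_j\|_p\big)_{j\geq1}\big\|_{\ell^q}\in[0,\infty]. $$
\end{lemma}

\begin{proof}
On $A_j$, the symbol of $S_l$ equals $1$ if $l\geq j$ and $0$ if $l<j$. So $P_ju_j=u_j$, and $P_lu_j=0$ for $l\neq j$. Being a convolution with an integrable function, $P_l$ can be applied term by term to the uniformly convergent series $u=\sum_ju_j$. Hence $P_0u=0$ and $P_lu=u_l$ for $l\geq1$.
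\end{proof}

\subsection{A typewriter sequence}

Consider the pairs of integer points
$$ (k,m)\qquad\text{with}\qquad k\geq1\quad\text{and}\quad m\in\Z^n\cap[-k2^k,k2^k]^n, $$
and list them as $(k_j,m_j)_{j\geq1}$ in order of nondecreasing $k$. Every $k\geq1$ occurs, so $k_j\leq j$.

\begin{lemma}\label{LE:type}
Let $\psi\in\mathcal S(\R^n)$ satisfy $\psi\geq1$ on $[0,1]^n$, and set
$$ g_j(y):=k_j\,\psi(2^{k_j}y-m_j). $$
Then $(\|g_j\|_p)_{j\geq1}\in\ell^q$ whenever $0<p<q\leq\infty$, whereas $\sup_j|g_j(y)|=\infty$ for every $y\in\R^n$.
\end{lemma}

\begin{proof}
We may suppose that $q<\infty$. We have $\|g_j\|_p=k_j2^{-k_jn/p}\|\psi\|_p$, and each $k$ occurs at most $(3k2^k)^n$ times in the list. Since $q/p>1$,
$$ \sum_{j\geq1}\|g_j\|_p^q\leq3^n\|\psi\|_p^q\sum_{k\geq1}k^{n+q}\,2^{-kn(q/p-1)}<\infty. $$
Given $y$ and any integer $k>|y|$, the pair $(k,\lfloor2^ky\rfloor)$ is in the list, integer parts being taken coordinatewise. For its index $j$ we have $g_j(y)\geq k$.
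\end{proof}

\section{The case $p<q$}\label{SE:proof}

\begin{proof}[Proof of Theorem \ref{TH:MAIN}]
Choose $\phi\in\mathcal S(\R^d)$ and $\psi\in\mathcal S(\R^n)$ with spectra in the balls $\{|\xi|\leq1/8\}$, such that $\phi\not\equiv0$ and $\psi\geq1$ on $[0,1]^n$. (For $\psi$, take $\psi_0(\eps\,\cdot)$ with $\eps$ small, where $\psi_0\in\mathcal S(\R^n)$ is real, has compact spectrum and $\psi_0(0)=2$.) With $g_j$ as in Lemma \ref{LE:type}, let
$$ f:=\sum_{j\geq1}u_j,\qquad u_j(x,y):=2^{-js}e^{i2^jx_1}\phi(x)\,g_j(y). $$
Since $\|u_j\|_\infty\leq j2^{-js}\|\phi\|_\infty\|\psi\|_\infty$ is summable, $f$ is bounded and continuous.

The spectrum of $u_j$ lies within distance $1/8+2^{k_j}/8\leq2^j/4$ of the point $2^je_1\in\R^N$. For each fixed $y$, the spectrum of $u_j(\cdot,y)$ lies within distance $1/8$ of $2^je_1\in\R^d$. Thus Lemma \ref{LE:lac} applies to $f$ and to $f(\cdot,y)$, and it gives
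\begin{align*}
\|f\|_{B_{p,q}^s(\R^N)}&=\|\phi\|_p\,\big\|(\|g_j\|_p)_{j\geq1}\big\|_{\ell^q},\\
\|f(\cdot,y)\|_{B_{r,\infty}^s(\R^d)}&=\|\phi\|_r\,\sup_{j\geq1}|g_j(y)|.
\end{align*}
By Lemma \ref{LE:type}, the first quantity is finite when $p<q$, and the second is infinite for every $y$.
\end{proof}

\begin{remark}
For a real-valued example, take $\phi$ real with $\phi\geq1$ on $[0,2\pi]^d$, and replace $e^{i2^jx_1}$ by $\cos(2^jx_1)$. The spectra stay in $A_j$, and $\|\cos(2^jx_1)\phi\|_r$ lies between $\|\cos x_1\|_{L^r([0,2\pi]^d)}$ and $\|\phi\|_r$ for all $j$. So the two identities above hold up to constants.
\end{remark}

\begin{remark}
The proof also gives \cite[Theorem 6.1]{Brasseur}, the analogue of Theorem \ref{TH:B} for the spaces $B_{p,q}^{(s,\Psi)}$. Here $\Psi$ is positive and monotone on $(0,1]$, with $\Psi(2^{-j})$ comparable to $\Psi(2^{-2j})$, and the weight $2^{ls}$ of Definition \ref{DE:B} becomes $2^{ls}\Psi(2^{-l})$ (see \cite[Theorem 2.5]{HM} for the equivalence with differences). It suffices to divide $u_j$ by $\Psi(2^{-j})$. As $1/\Psi(2^{-j})$ grows at most like a power of $j$, the series still converges uniformly, and the two identities are unchanged.
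\end{remark}

\section{A variant by finite differences}\label{SE:diff}

We now take \eqref{EQ:diff} as the definition and check Theorem \ref{TH:B} by hand, using only Lemma \ref{LE:type}. The terms of \eqref{EQ:f} will be kept apart in space, a device borrowed from \cite{Brasseur}. Implicit constants do not depend on $j$, $l$ or $h$.

\begin{proof}[Second proof of Theorem \ref{TH:B}]
Fix an integer $M>s$. Let $\phi\geq0$ be a nonzero smooth function supported in the open unit ball of $\R^d$, and take $\psi$ compactly supported in Lemma \ref{LE:type}. Set
$$ F:=\sum_{j\geq1}v_j,\qquad v_j(x,y):=2^{-js}e^{i2^jx_1}\phi(x-4Mje_1)\,g_j(y). $$
For $|h|\leq1$, both $v_j$ and $\Delta_h^Mv_j$ vanish outside the set $\{|x-4Mje_1|<2M\}$. These sets are pairwise disjoint.

\smallskip
\noindent\emph{Step 1: $F\in B_{p,q}^s(\R^N)$.} Put $a_j:=k_j2^{-k_jn/p}$, so that $(a_j)\in\ell^q$ by Lemma \ref{LE:type}. First, $\|F\|_p^p\lesssim\sum_j2^{-jsp}a_j^p<\infty$. Next, since $k_j\leq j$, the derivatives of $v_j$ of order $M$ are $\lesssim k_j2^{-js}2^{jM}$. So $|\Delta_h^Mv_j|\lesssim k_j2^{-js}\min\{1,2^j|h|\}^M$, and this function is supported in a set of measure $\lesssim2^{-k_jn}$. With $\delta:=\min\{s,M-s\}$, we get for $l\geq0$ and $2^{-l-1}<|h|\leq2^{-l}$
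$$ |h|^{-sp}\|\Delta_h^MF\|_p^p=\sum_{j\geq1}|h|^{-sp}\|\Delta_h^Mv_j\|_p^p\lesssim\sum_{j\geq1}2^{-\delta p|j-l|}a_j^p=:b_l. $$
By Young's inequality, $(b_l)\in\ell^{q/p}$. All the shells $\{2^{-l-1}<|h|\leq2^{-l}\}$ have the same measure for $\mathrm{d}h/|h|^N$, hence $[F]_{B_{p,q}^s(\R^N)}^p\lesssim\|(b_l)\|_{\ell^{q/p}}<\infty$.

\smallskip
\noindent\emph{Step 2: the restrictions.} Let $j\geq2$ and $h=\pi2^{-j}e_1$. Translation by $h$ changes the sign of $e^{i2^jx_1}$, so that
$$ |\Delta_h^Mv_j(x,y)|=2^{-js}|g_j(y)|\sum_{l=0}^M\binom Ml\phi(x+lh-4Mje_1)\geq|v_j(x,y)|. $$
As the supports are disjoint, $|h|^{-s}\|\Delta_h^MF(\cdot,y)\|_p\geq\pi^{-s}\|\phi\|_p\,|g_j(y)|$. Lemma \ref{LE:type} now gives $[F(\cdot,y)]_{B_{p,\infty}^s(\R^d)}=\infty$ for every $y\in\R^n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Brasseur} {\sc J. Brasseur}:
On restrictions of Besov functions.
arXiv:1706.04462, (2017).

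\bibitem{Brasseur2} {\sc J. Brasseur}:
How smooth are restrictions of Besov functions?
arXiv:2509.07420, (2025).

\bibitem{CL} {\sc A. Caetano, H.-G. Leopold}:
On generalized Besov and Triebel--Lizorkin spaces of regular distributions.
arXiv:1210.0795, (2012).

\bibitem{HM} {\sc D. Haroske, S. D. Moura}:
Continuity envelopes of spaces of generalised smoothness, entropy and approximation numbers.
{\em J. Approx. Theory}, 128, pp.151--174, (2004).

\bibitem{MRS} {\sc P. Mironescu, E. Russ, Y. Sire}:
Lifting in Besov spaces.
arXiv:1705.04271, (2017).

\bibitem{Triebel} {\sc H. Triebel}:
Theory of Function Spaces.
{\em Birkh\"auser, Monographs in Mathematics}, (1983).

\bibitem{Triebel3} {\sc H. Triebel}:
Theory of Function Spaces III.
{\em Birkh\"auser, Monographs in Mathematics}, (2006).

\end{thebibliography}

\end{document}
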